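\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\HH{\mathbb{H}}
\newcommand\cP{\mathcal{P}}
\newcommand\cK{\mathcal{K}}
\newcommand\cW{\mathcal{W}}
\newcommand\bfm{\mathbf{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title[Sharp limit theorems and their converses]{Sharp limit theorems and their converses for mixtures of free, monotone, and Boolean independence}
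\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jekel, Oussi, and Wysocza\'nski proved that if the densities of all rooted trees in a sequence of digraphs $G_n=(V_n,E_n)$ converge, then convergence of the Boolean powers $\mu_n^{\uplus|V_n|}$ implies convergence of the $G_n$-free convolutions $\boxplus_{G_n}(\mu_n)$. We find the necessary and sufficient condition on the digraphs, show that it is strictly weaker, and give a series for the limit that requires no moments. We then study the converse implication. Tightness always transfers back to the Boolean powers, and so does convergence for centered limits and for domains of attraction. In general, however, the converse is false, which answers a question of Davis, Jekel, and Wang. For digraphs with a positive proportion of sinks, and for iterated compositions of a digraph with a sink, we prove that the converse holds at all limits with two-sided power tails of a given index $\alpha<1$ if and only if the Laplace transform of the limiting out-degree distribution has no zeros in the open right half-plane.
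\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

A finite digraph $G=(V,E)$ determines a notion of non-commutative independence in which two algebras are free, monotone, or Boolean independent according as their vertices are joined in two directions, in one, or in neither. The construction is due to Jekel and Liu \cite{JL}, and it contains BM-independence \cite{Wys} and BF-independence \cite{KW}. Davis, Jekel, and Wang \cite{DJW} extended the associated additive convolution $\boxplus_G$ to the space $\cP(\R)$ of all Borel probability measures on $\R$.

The model for limit theorems in this subject is the theorem of Bercovici and Pata \cite[Theorem 6.3]{BP}: when $k_n\to\infty$, the classical, free, and Boolean powers $\mu_n^{*k_n}$, $\mu_n^{\boxplus k_n}$, $\mu_n^{\uplus k_n}$ either all converge or all diverge. Monotone convolution was added to this list by Anshelevich and Williams \cite{AW}, and the monotone case was recently completed by Soong and Hasebe \cite{SH}.

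For general digraphs, one implication is known. It was proved for iterated compositions of a fixed tree, and in particular of a fixed digraph, in \cite[Theorem 6.1]{DJW}, where the converse was left open. The most general result we know of is that of Jekel, Oussi, and Wysocza\'nski \cite[Theorem 1.1]{JOW}. It assumes that $|V_n|\to\infty$ and that the density
\[
t(T,G_n)=|\Hom(T,G_n)|/|V_n|^{|T|}
\]
converges for every finite out-tree $T$ (a rooted tree with $|T|$ vertices, oriented away from the root). It concludes that $\boxplus_{G_n}(\mu_n)$ converges whenever $\mu_n^{\uplus|V_n|}$ does. We examine whether each of its two hypotheses is necessary:
\begin{itemize}
\item \textbf{The hypothesis on the digraphs.} It is not necessary, and we find the condition that is.
\item \textbf{The hypothesis on the measures.} It is necessary in the standard situations, but the full Bercovici--Pata equivalence is false. For two natural classes of digraphs we locate the failure precisely.
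\end{itemize}

\subsection{Results}

Convergence of measures means weak convergence to a probability measure. On the upper half-plane $\HH$, let $K_\mu(z)=z-\bigl(\int(z-x)^{-1}d\mu(x)\bigr)^{-1}$, so that $K_{\mu^{\uplus t}}=tK_\mu$.

A \emph{plane tree} is a finite out-tree in which the children of each vertex are linearly ordered. Its \emph{profile} is the sequence $\bfm=(m_j)_{j\ge0}$, where $m_j$ is the number of vertices with $j$ children. Put
\[
b_\bfm(G)=\sum_{T\text{ plane tree of profile }\bfm}t(T,G).
\]

\begin{theorem}\label{thm:limit}
For a sequence of finite digraphs $G_n=(V_n,E_n)$, the following are equivalent.
\begin{enumerate}[(1)]
\item The limit $b_\bfm=\lim_n b_\bfm(G_n)$ exists for every profile $\bfm$.
\item $\boxplus_{G_n}(\mu_n)$ converges whenever $\mu_n^{\uplus|V_n|}$ converges.
\item $\boxplus_{G_n}(\mu^{\uplus1/|V_n|})$ converges for every finitely supported $\mu$.
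\end{enumerate}
In this case, if $\mu_n^{\uplus|V_n|}\to\mu$, then the limit in (2) is the measure $\Lambda(\mu)$ determined by
\begin{equation}\label{eq:series}
K_{\Lambda(\mu)}(z)=\sum_{\bfm}b_\bfm\prod_{j\ge0}\Bigl(\frac{(-1)^jK_\mu^{(j)}(z)}{j!}\Bigr)^{m_j}
\qquad\text{when }|K_\mu(z)|<\frac{\im z}{32}.
\end{equation}
More generally, $\boxplus_{G_n}((\mu_{n,v})_{v\in V_n})\to\Lambda(\mu)$ for every array such that $\sum_{v}\bigl|K_{\mu_{n,v}}-K_\mu/|V_n|\bigr|\to0$ locally uniformly on $\HH$.
\end{theorem}

The last assertion includes the extension to non-identical measures suggested in \cite[\S5.2]{JOW}. We call $(G_n)$ \emph{profile convergent} if it satisfies (1). This is strictly weaker than the hypothesis of \cite{JOW}.

\begin{proposition}\label{prop:weaker}
There is a profile convergent sequence $(G_n)$ with $|V_n|=n$ and an out-tree $T$ with four vertices such that $t(T,G_n)$ diverges.
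\end{proposition}

We turn to the converse. The next theorem places no further restriction on the shape of the digraphs.

\begin{theorem}\label{thm:converse}
For any finite digraphs $G_n$, the sequence $\boxplus_{G_n}(\mu_n)$ is tight if and only if $\mu_n^{\uplus|V_n|}$ is tight. If $(G_n)$ is profile convergent and $\boxplus_{G_n}(\mu_n)\to\nu$, then $\nu$ is in the range of $\Lambda$, and $\mu_n^{\uplus|V_n|}$ converges in each of the following cases.
\begin{enumerate}[(1)]
\item $\liminf_{y\to\infty}|K_\nu(iy)|=0$. This holds if $\nu$ has a finite first moment and mean zero.
\item $\nu=\Lambda(\mu)$ for some $\mu$ that has moments of all orders and is determined by them.
\item $|V_n|\to\infty$, $\sup_n|V_{n+1}|/|V_n|<\infty$, and $\mu_n$ is the law of $(X-b_n)/a_n$ for a fixed random variable $X$ and constants $a_n>0$, $b_n\in\R$.
\end{enumerate}
\end{theorem}

When $|V_n|=n$, case (3) and \cite{BP} show that the laws attracted to a non-degenerate limit under $\boxplus_{G_n}$ are exactly the classical ones. In case (1), the value $0$ cannot be replaced by any positive bound, since the converse can fail when $K_\nu$ is an arbitrarily small constant (Example \ref{ex:Cauchy}).

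We say that \emph{the converse holds at $\nu$} if $\boxplus_{G_n}(\mu_n)\to\nu$ always implies that $\mu_n^{\uplus|V_n|}$ converges. For heavy tails, whether it holds depends on the out-degrees $\deg v$. If $(G_n)$ is profile convergent, then the law of $\deg v/|V_n|$ for a uniformly random vertex converges to a measure $\lambda$ on $[0,1]$. Indeed, its $j$th moment is the density of the star with $j$ edges, which is the only plane tree with its profile. Let
\[
L(s)=\int e^{-st}\,d\lambda(t).
\]
For $\alpha\in(0,1)$ and $\vartheta\in(0,\pi)$, let $\cP_{\alpha,\vartheta}$ be the set of $\nu$ such that $K_\nu(z)/z^{1-\alpha}\to-ce^{i\alpha\vartheta}$ for some $c>0$ as $z\to\infty$ non-tangentially. Define the cone
\[
C_{\alpha,\vartheta}=\{0\}\cup\{s:\alpha\vartheta-\tfrac\pi2\le\arg s\le\tfrac\pi2-\alpha(\pi-\vartheta)\}.
\]
By \cite[Theorem 6.3]{BP} and the classical description of domains of normal attraction, $\bigcup_\vartheta\cP_{\alpha,\vartheta}$ consists of the measures for which $x^\alpha\nu((x,\infty))$ and $x^\alpha\nu((-\infty,-x))$ have finite positive limits. The two limits are equal when $\vartheta=\pi/2$. The proofs do not use this description.

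Recall that the iterated composition $G^{\circ n}$ has vertex set $V^n$, with an edge from $(v_i)$ to $(w_i)$ when $v_i\rightsquigarrow w_i$ at the first index where they differ. Its tree densities converge \cite[\S5.3]{JOW}. A \emph{sink} is a vertex of out-degree zero; every finite poset has one.

\begin{theorem}\label{thm:tails}
Assume one of the following.
\begin{enumerate}[(a)]
\item $(G_n)$ is profile convergent and $\lambda(\{0\})>0$.
\item $G_n=G^{\circ n}$, where $G$ has at least two vertices and has a sink.
\end{enumerate}
If $L$ has no zero in $C_{\alpha,\vartheta}$, then the converse holds at every $\nu\in\cP_{\alpha,\vartheta}$. If $L$ has a zero in the interior of $C_{\alpha,\vartheta}$, then it fails at some $\nu\in\cP_{\alpha,\vartheta}$.

Consequently, for each $\alpha\in(0,1)$, the converse holds at every $\nu\in\bigcup_\vartheta\cP_{\alpha,\vartheta}$ if and only if $L$ has no zero with $\re s>0$. In case (b), this means that $\sum_{v\in V}x^{\deg v}$ has no zero with $|x|<1$.
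\end{theorem}

\begin{corollary}\label{cor:DJW}
Let $G$ have vertices $1,2,3$ and edges $1\rightsquigarrow3$, $2\rightsquigarrow3$. There are measures $\mu_n$ such that $\boxplus_{G^{\circ n}}(\mu_n)$ converges and $\mu_n^{\uplus3^n}$ does not. Thus the converse of \cite[Theorem 6.1]{DJW} is false.
\end{corollary}

\subsection{Remarks and Questions}

The proof in \cite{JOW} uses moments, truncation, and an equicontinuity theorem from \cite{DJW}. We work directly with the fixed-point equation for $\boxplus_G$. Its expansion over trees has the form of a Butcher series for a Runge--Kutta method. The observation that scalar equations only see the profile of a tree comes from that subject; see Butcher and Podhaisky \cite{BuP} and Bruned, Ebrahimi-Fard, and Hou \cite{BEH}. For totally ordered $G$, the tightness assertion of Theorem \ref{thm:converse} is due to Soong and Hasebe \cite[\S3, Step 1]{SH}, whose proof also rests on the Schwarz--Pick inequality.

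We do not characterize the sequences for which the converse holds at \emph{every} measure. Theorem \ref{thm:tails} also leaves open the sequences satisfying neither (a) nor (b), and, for fixed $\vartheta$, the case where all zeros in $C_{\alpha,\vartheta}$ lie on its boundary. Gilliers and Jekel \cite{GJ} have introduced a mixture that includes tensor independence and have asked for its limit theorems. It would be interesting to know whether the same obstruction occurs there.

\subsection{Organization}

Background is collected in \S\ref{sec:prelim}. Theorem \ref{thm:limit} and Proposition \ref{prop:weaker} are proved in \S\ref{sec:limit}, Theorem \ref{thm:converse} in \S\ref{sec:converse}, and Theorem \ref{thm:tails} in \S\ref{sec:tails}. Examples, including Corollary \ref{cor:DJW}, are given in \S\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

\subsection{$K$-transforms}

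We use the following standard facts (see \cite[\S5]{BV} and \cite[\S2]{SH}). The map $\mu\mapsto K_\mu$ is a bijection from $\cP(\R)$ onto the set $\cK$ of holomorphic functions $\phi$ on $\HH$ with $\im\phi\le0$ and $\phi(iy)=o(y)$. Weak convergence corresponds to locally uniform convergence. A family of measures is tight if and only if $K_\mu(iy)/y\to0$ uniformly over the family. We identify measures with their $K$-transforms when convenient.

Every $\phi\in\cK$ has a Nevanlinna representation $\phi(z)=b+\int\frac{1+tz}{z-t}\,d\sigma(t)$, with $b\in\R$ and $\sigma$ a finite positive measure. Set
\[
D_\phi(z)=\frac{-\im\phi(z)}{\im z}=\int\frac{1+t^2}{|z-t|^2}\,d\sigma(t).
\]
Then $D_\phi(iy)$ decreases to $0$, and $D_\phi>0$ unless $\phi$ is a real constant. The Cauchy--Schwarz inequality gives the Schwarz--Pick bound
\begin{equation}\label{eq:SP}
|\phi(z)-\phi(w)|\le\sqrt{D_\phi(z)D_\phi(w)}\,|z-w|.
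\end{equation}
If $|w-z|\le\delta\im z$ with $\delta<1$, then comparing $|w-t|$ with $|z-t|$ gives
\begin{equation}\label{eq:Harnack}
(1+\delta)^{-2}D_\phi(z)\le D_\phi(w)\le(1-\delta)^{-2}D_\phi(z).
\end{equation}
Since $D_\phi(z)\le|\phi(z)|/\im z$, it follows that
\begin{equation}\label{eq:disc}
|\phi(w)|\le2|\phi(z)|\quad\text{and}\quad|\phi'(w)|\le\frac{4|\phi(z)|}{\im z}\qquad\text{for }|w-z|\le\frac{\im z}2.
\end{equation}

\subsection{Digraphs and convolution}

A \emph{kernel} $\cW=(\Omega,\rho,W)$ is a probability space together with a measurable function $W:\Omega^2\to[0,1]$. It acts by $(Wf)(x)=\int W(x,y)f(y)\,d\rho(y)$, so $\norm{Wf}_\infty\le\norm f_1$. For an out-tree $T$, let $t(T,\cW)$ be the integral of $\prod_{v\rightsquigarrow w}W(x_v,x_w)$ over $\Omega^T$, and define $b_\bfm(\cW)$ as before.

A finite digraph (without loops) is the kernel with $\Omega=V$, uniform $\rho$, and $W$ the indicator of $E$. We then write $\int k$ for the average of $k$ over $V$, and $d_v=(W1)_v=\deg v/|V|$.

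Given measures $(\mu_v)_{v\in V}$, put $\phi_v=|V|K_{\mu_v}$. By \cite[Theorem 4.1]{DJW}, in the form given in \cite[\S4.2]{JOW}, there are functions $k_v\in\cK$ such that
\begin{equation}\label{eq:fixed}
k_v(z)=\phi_v(\omega_v(z)),\qquad\omega_v(z)=z-(Wk(z))_v,
\end{equation}
and $\boxplus_G((\mu_v)_{v\in V})$ is the measure with $K$-transform $\int k$. When all $\phi_v$ equal $\phi$, we write $\Lambda_G(\phi)=\int k$. In terms of measures, $\Lambda_G(\mu)=\boxplus_G(\mu^{\uplus1/|V|})$. We need uniqueness at a single point.

\begin{lemma}\label{lem:unique}
For each $z\in\HH$, the system \eqref{eq:fixed} has only one solution $k\in\C^V$ with all $\omega_v\in\HH$.
\end{lemma}

\begin{proof}
Let $k,\tilde k$ be two solutions, and put $p=-\im k$ and $\tilde p=-\im\tilde k$. If $\phi_v$ is a real constant, then $k_v=\tilde k_v$; otherwise $p_v,\tilde p_v>0$. Hence there is a least $c\ge0$ with $|k-\tilde k|\le c\sqrt{p\tilde p}$. By \eqref{eq:SP} and Cauchy--Schwarz,
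\[
|k_v-\tilde k_v|\le c\,\sqrt{p_v\tilde p_v}\,\Bigl(\frac{(Wp)_v}{\im z+(Wp)_v}\cdot\frac{(W\tilde p)_v}{\im z+(W\tilde p)_v}\Bigr)^{1/2}.
\]
The last factor is less than $1$ for every $v$, so $c=0$.
\end{proof}

\section{Convolution and limit theorems}\label{sec:limit}

\subsection{Expansion over plane trees}

Fix a kernel and functions $f_j\in L^1(\rho)$ for $j\ge0$. For a plane tree $T$ whose root has branches $T_1,\dots,T_j$, define recursively $\kappa_T=f_j\prod_{i=1}^jW\kappa_{T_i}$. If the $f_j$ are constants and $T$ has profile $\bfm$, then $\int\kappa_T\,d\rho=t(T,\cW)\prod_jf_j^{m_j}$.

\begin{lemma}\label{lem:trees}
Suppose that $\norm{f_j}_1\le Ar^{-j}$ for all $j$, where $A\le r/8$. Then $\sum_{|T|=N}\norm{\kappa_T}_1\le2^{1-N}A$, and $\kappa=\sum_T\kappa_T$ satisfies $\kappa=\sum_jf_j(W\kappa)^j$.
\end{lemma}

\begin{proof}
By induction, $\norm{\kappa_T}_1\le A(A/r)^{|T|-1}$. There are at most $4^{N-1}$ plane trees with $N$ vertices, which gives the estimate. The equation follows by grouping the trees according to the number of children of the root.
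\end{proof}

\begin{proposition}\label{prop:expansion}
In the setting of \eqref{eq:fixed}, fix $z\in\HH$ with $a:=\int|\phi_v(z)|\le\im z/32$. Put $f_j(v)=(-1)^j\phi_v^{(j)}(z)/j!$. Then
\[
k(z)=\sum_T\kappa_T,\qquad\sum_{|T|=N}\norm{\kappa_T}_1\le2^{2-N}a,\qquad\norm{k(z)}_1\le4a.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:disc} and Cauchy's estimates, Lemma \ref{lem:trees} applies with $A=2a$ and $r=\im z/2$. Since $\norm{W\kappa}_\infty\le4a<r$, Taylor's theorem gives $\kappa_v=\phi_v(z-(W\kappa)_v)$. Hence $\kappa=k(z)$ by Lemma \ref{lem:unique}.
\end{proof}

\subsection{The sharp limit theorem}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Assume (1). We prove the assertion about arrays, which contains (2). Let $\phi=K_\mu$ and $\phi_{n,v}=|V_n|K_{\mu_{n,v}}$, and fix $z$ with $|\phi(z)|<\im z/32$. Proposition \ref{prop:expansion} applies for large $n$, with coefficients $f_{n,j}$. Let $f_j=(-1)^j\phi^{(j)}(z)/j!$.

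By Cauchy's formula, $\norm{f_{n,j}-f_j}_1\to0$ for each $j$. Replacing one factor at a time, we find that $\int\kappa_T-t(T,G_n)\prod_jf_j^{m_j}\to0$ for every $T$. By dominated convergence, the $K$-transform of the convolution at $z$ tends to the right side of \eqref{eq:series}, which has modulus at most $4|\phi(z)|$.

The set of such $z$ is open and contains $iy$ for all large $y$. Holomorphic functions with $\im\le0$ that are bounded at one point form a normal family, so the $K$-transforms converge locally uniformly on $\HH$. The limit is $o(y)$ at $iy$ and hence belongs to $\cK$. This proves the assertion and \eqref{eq:series}.

Clearly (2) implies (3). Assume (3). Each sequence $b_\bfm(G_n)$ is bounded, so it suffices to show that any two subsequential limits $(b_\bfm)$ and $(b'_\bfm)$ coincide. Fix $N$, a point $z\in\HH$, and distinct reals $x_1,\dots,x_N$. For $a_1,\dots,a_N>0$, the function $\phi(w)=\sum_ia_i/(w-x_i)$ is the $K$-transform of a finitely supported measure, and
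\[
f_j=\sum_{i=1}^Na_i(z-x_i)^{-j-1}.
\]
Apply \eqref{eq:series} to $t\phi$ along both subsequences, for small $t>0$. Comparing the coefficients of $t^N$ gives
\[
\sum_{\bfm:\,\sum_jm_j=N}(b_\bfm-b'_\bfm)\prod_{j=0}^{N-1}f_j^{m_j}=0.
\]
This is a polynomial identity in $(a_i)$, so it holds on $\C^N$. The linear map $(a_i)\mapsto(f_0,\dots,f_{N-1})$ is invertible, by the Vandermonde determinant. Hence $b_\bfm=b'_\bfm$.
\end{proof}

\subsection{Tree densities need not converge}

\begin{proof}[Proof of Proposition \ref{prop:weaker}]
We construct two kernels with the same $b_\bfm$ and different tree densities. On $\Omega=[0,1]^3$, with coordinates $x_0,x_1,x_2$, put
\[
u_1=\prod_{i=0}^2x_i(1-x_i),\qquad u_2=x_0u_1,\qquad\sigma=\partial_2u_1-\partial_1u_2,
\]
and
\[
W(x,y)=\tfrac14\bigl[1+x_0+x_1\partial_0u_1(y)+x_2\partial_0u_2(y)\bigr].
\]
Integrals in this proof are Lebesgue integrals. The $u_i$ vanish on the boundary of the cube, so $\int\sigma=0$. Also $|\sigma|\le1/8$ and $0\le W\le5/8$. Thus
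\[
d\rho_\pm=(1\pm\sigma)\,dx,\qquad W_\pm(x,y)=\frac{W(x,y)}{1\pm\sigma(y)}
\]
define kernels $\cW_\pm$. Both act as the operator $f\mapsto\int W(\cdot,y)f(y)\,dy$, which we denote by $W$.

Let $f(u)=\sum_{j\le J}f_ju^j$ be a polynomial with small coefficients. The function $\kappa=f(W\kappa)$ of Lemma \ref{lem:trees} is the same for both kernels, and
\[
W\kappa=\tfrac14\bigl[(1+x_0)\theta_0+x_1\theta_1+x_2\theta_2\bigr],\qquad\theta_0=\int\kappa,\qquad\theta_i=\int\kappa\,\partial_0u_i\quad(i=1,2).
\]
Therefore $\partial_i\kappa=\frac14\theta_if'(W\kappa)$ for $i=0,1,2$. Put $I_i=\frac14\int f'(W\kappa)u_i$. Integration by parts gives $\theta_i=-\theta_0I_i$ for $i=1,2$, and then
\[
\int\kappa\sigma=-\theta_2I_1+\theta_1I_2=0.
\]
So the power series $\sum_\bfm b_\bfm(\cW_\pm)\prod_jf_j^{m_j}$ agree near zero. Since $J$ is arbitrary, $b_\bfm(\cW_+)=b_\bfm(\cW_-)$ for all $\bfm$.

Let $T$ be the tree whose root has one child, which in turn has two children. With $d=W1=(1+x_0)/4$, we have $t(T,\cW_\pm)=\int W(d^2)(1\pm\sigma)$. Integration by parts gives
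\[
\int d^2\,\partial_0u_i=-\frac18\int(1+x_0)u_i,\qquad\int x_0\sigma=0,\qquad\int x_1\sigma=\int u_2,\qquad\int x_2\sigma=-\int u_1.
\]
Hence, by the strict Cauchy--Schwarz inequality,
\[
\int W(d^2)\,\sigma=\frac1{32}\Bigl[\int u_1\int x_0^2u_1-\Bigl(\int x_0u_1\Bigr)^2\Bigr]>0.
\]

Finally, we pass to finite digraphs by sampling, as in \cite{LS}. Choose $n$ independent points $x^1,\dots,x^n$ from $\rho_\pm$, and join $i$ to $j\ne i$ independently with probability $W_\pm(x^i,x^j)$. The density of a fixed out-tree $T'$ has mean $t(T',\cW_\pm)+O(1/n)$ and variance $O(1/n)$. A diagonal argument gives digraphs $G_n^\pm$ on $n$ vertices whose tree densities all converge to those of $\cW_\pm$. Take $G_n=G_n^+$ for even $n$ and $G_n=G_n^-$ for odd $n$.
\end{proof}

\section{The converse implication}\label{sec:converse}

From now on, $\Lambda$ denotes the limit map of a profile convergent sequence. Constant sequences are allowed, so this includes every $\Lambda_G$.

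\subsection{Tightness}

\begin{lemma}\label{lem:reverse}
Let $\phi\in\cK$ and $K=\Lambda(\phi)$. If $\epsilon:=|K(z)|/\im z<1/3$, then
\[
|\phi(z)-K(z)|\le3\epsilon|K(z)|\qquad\text{and}\qquad|D_K(z)-D_\phi(z)|\le15\epsilon D_\phi(z).
\]
\end{lemma}

\begin{proof}
The inequalities pass to limits, so we may take $\Lambda=\Lambda_G$. We suppress the argument $z$ and put $y=\im z$ and $D_v=D_\phi(\omega_v)$. Since $\im\omega_v\ge y$, we have $\int D_v\le-\im K/y\le\epsilon$. Since $W$ takes values in $[0,1]$, we have $|\omega_v-\omega_w|\le\norm k_1$. Thus \eqref{eq:SP} gives
\[
\norm k_1-|K|\le\iint|k_v-k_w|\le\Bigl(\int\sqrt{D_v}\Bigr)^2\norm k_1\le\epsilon\norm k_1.
\]
It follows that $|\omega_v-z|\le\norm k_1\le\frac32|K|=\delta y$, where $\delta=\frac32\epsilon<\frac12$.

By \eqref{eq:SP} and \eqref{eq:Harnack}, $|\phi(z)-k_v|\le\frac32D_v\cdot\frac32|K|$. Averaging over $v$ proves the first inequality. For the second, $D_K(z)=\int D_v\im\omega_v/y$ lies between $(1+\delta)^{-2}D_\phi(z)$ and $(1+\delta)(1-\delta)^{-2}D_\phi(z)$. Both factors are within $10\delta$ of $1$.
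\end{proof}

\begin{corollary}\label{cor:fibre}
For any finite digraphs $G_n$, the sequence $\boxplus_{G_n}(\mu_n)$ is tight if and only if $\mu_n^{\uplus|V_n|}$ is tight. If $(G_n)$ is profile convergent, then every limit of a sequence $\boxplus_{G_n}(\mu_n)$ is in the range of $\Lambda$, and the converse holds at $\nu$ if and only if $\Lambda^{-1}(\nu)$ has at most one element.
\end{corollary}

\begin{proof}
The first claim follows from the tightness criterion in \S\ref{sec:prelim}, using Proposition \ref{prop:expansion} in one direction and Lemma \ref{lem:reverse} in the other. If $\boxplus_{G_n}(\mu_n)\to\nu$, then the Boolean powers are tight, and all their limit points lie in $\Lambda^{-1}(\nu)$ by Theorem \ref{thm:limit}. Conversely, if $\Lambda^{-1}(\nu)$ has two elements, let $\mu_n^{\uplus|V_n|}$ alternate between them.
\end{proof}

\subsection{Measures with the same limit}

\begin{lemma}\label{lem:flat}
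Suppose that $\Lambda(\phi)=\Lambda(\tilde\phi)=K_\nu$, and let $\psi=\phi-\tilde\phi$. If $\psi$ is constant, then $\psi=0$. If $\nu\ne\delta_0$, then for all large $y$,
\begin{equation}\label{eq:flat}
\sup_{|z-iy|\le y/4}|\psi(z)|\le16\,|K_\nu(iy)|\;2^{-y/(256|K_\nu(iy)|)}.
\end{equation}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:half}
|\psi(z)|\le\frac12\sup_{|w-z|\le16a}|\psi(w)|\qquad\text{whenever }|\phi(z)|,|\tilde\phi(z)|\le a\le\frac{\im z}{32}.
\end{equation}
Let $M$ be the supremum. Let $k,\omega$ and $\tilde k,\tilde\omega$ be the solutions of \eqref{eq:fixed} at $z$ for the digraph $G_n$. By Proposition \ref{prop:expansion}, $\omega_v$ and $\tilde\omega_v$ are within $4a$ of $z$. Then \eqref{eq:disc} gives $|k_v|\le2a$, hence $|\omega_v-z|\le2a$. It also gives
\[
|k_v-\tilde k_v-\psi(\omega_v)|=|\tilde\phi(\omega_v)-\tilde\phi(\tilde\omega_v)|\le\tfrac18\norm{k-\tilde k}_1.
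\]
So $\norm{k-\tilde k}_1\le\frac87M$. By the Schwarz lemma, $|\psi(\omega_v)-\psi(z)|\le M/4$. Averaging over $v$, we obtain
\[
|\psi(z)|\le|\Lambda_{G_n}(\phi)(z)-\Lambda_{G_n}(\tilde\phi)(z)|+\tfrac17M+\tfrac14M.
\]
Letting $n\to\infty$ proves \eqref{eq:half}, and with it the first assertion.

Now let $\nu\ne\delta_0$, so that $K_\nu$ has no zeros, and put $c=|K_\nu(iy)|$. For large $y$, Lemma \ref{lem:reverse} and \eqref{eq:disc} show that $|\phi|,|\tilde\phi|\le4c\le y/64$ on the disc $|z-iy|\le y/2$. So \eqref{eq:half} holds throughout this disc with $a=4c$. Starting from a point with $|z-iy|\le y/4$, we can apply it $\lfloor y/(256c)\rfloor$ times without leaving the disc. Since $|\psi|\le8c$ there, \eqref{eq:flat} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}, except for case (3)]
By Corollary \ref{cor:fibre}, it remains to show that $\psi=0$ in the setting of Lemma \ref{lem:flat}. If $\nu=\delta_0$, this follows from Lemma \ref{lem:reverse}, so assume that $\nu\ne\delta_0$.

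In case (1), let $g=(\tilde\phi-i)^{-1}-(\phi-i)^{-1}$. Then $|g|\le\min(2,|\psi|)$ on $\HH$. Let $y\to\infty$ along a sequence on which $c=|K_\nu(iy)|\to0$. The disc $\{|z-iy|\le|z+iy|/9\}$ is contained in $\{|z-iy|\le y/4\}$. So for fixed $z\in\HH$, the two-constants theorem and \eqref{eq:flat} eventually give
\[
\log\frac{|g(z)|}2\le-\frac{y\log2}{256c}\cdot\frac1{\log9}\log\Bigl|\frac{z+iy}{z-iy}\Bigr|.
\]
Since $y\log|(z+iy)/(z-iy)|\to2\im z$, the right side tends to $-\infty$. Thus $g=0$ and $\psi=0$. If $\nu$ has a finite first moment, then $K_\nu(iy)$ tends to its mean by dominated convergence, which justifies the remark in (1).

In case (2), take $\phi=K_\mu$ and $\tilde\phi=K_{\tilde\mu}$. Then $\phi(iy)$ is bounded for large $y$, and so is $K_\nu(iy)$ by Proposition \ref{prop:expansion}. By \eqref{eq:flat}, $\psi(iy)$ decays exponentially. Hence the Cauchy transforms of $\mu$ and $\tilde\mu$ have the same asymptotic expansion along the imaginary axis. By the Hamburger--Nevanlinna theorem \cite[Theorem 3.2.1]{Akh}, such an expansion implies that $\tilde\mu$ has the same moments as $\mu$. So $\tilde\mu=\mu$.
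\end{proof}

\subsection{Domains of attraction}

\begin{proof}[Proof of Theorem \ref{thm:converse} (3)]
Write $N_n=|V_n|$ and $\phi_n=N_nK_{\mu_n}$, and choose $C\ge2$ with $N_{n+1}\le CN_n$. By Corollary \ref{cor:fibre}, the set $\mathcal L$ of limit points of $(\phi_n)$ is a compact subset of $\Lambda^{-1}(\nu)$. Let $\phi,\tilde\phi\in\mathcal L$. It suffices to show that $D_\phi=D_{\tilde\phi}$, since then $\phi-\tilde\phi$ is constant and Lemma \ref{lem:flat} applies.

Write $D_\nu=D_{K_\nu}$. If $D_\nu=0$, then $D_\phi=D_{\tilde\phi}=0$ by Lemma \ref{lem:reverse}. So assume that $D_\nu>0$. The same lemma shows that $D_\chi>0$ for $\chi\in\mathcal L$, and that for each $z\in\HH$,
\begin{equation}\label{eq:Dasymp}
D_\chi(rz)/D_\nu(rz)\to1\quad\text{as }r\to\infty,\text{ uniformly in }\chi\in\mathcal L.
\end{equation}
In particular, $X$ is not degenerate. Since $K_{\mu_n}=\phi_n/N_n\to0$, we have $\mu_n\to\delta_0$. This forces $a_n\to\infty$ and $b_n/a_n\to0$. If $D_X$ denotes the function $D$ for the law of $X$, then $D_{\phi_n}(z)=N_nD_X(a_nz+b_n)$. Hence
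\begin{equation}\label{eq:scaling}
D_{\phi_n}(z)=\frac{N_n}{N_m}\,D_{\phi_m}\Bigl(\frac{a_n}{a_m}z+\frac{b_n-b_m}{a_m}\Bigr),
\end{equation}
and the shift in the argument is $o(1+a_n/a_m)$ as $m,n\to\infty$.

Fix $\ell\ge1$, and let $n\to\infty$ along a subsequence on which $\phi_n\to\phi$. Let $m$ be the largest index below $n$ with $N_m\le C^{-\ell}N_n$. Then $N_m\ge C^{-\ell-1}N_n$, so $m\to\infty$. Passing to a further subsequence, we may assume that
\[
N_m/N_n\to t_\ell\in[C^{-\ell-1},C^{-\ell}],\qquad\phi_m\to\chi_\ell\in\mathcal L,\qquad a_n/a_m\to r_\ell\in[0,\infty].
\]
If $r_\ell=\infty$, then \eqref{eq:scaling}, \eqref{eq:Harnack}, and tightness give $D_\phi(i)=0$, which is false. Exchanging $m$ and $n$ excludes $r_\ell=0$. Therefore $t_\ell D_\phi(z)=D_{\chi_\ell}(r_\ell z)$.

As $\ell\to\infty$ we have $t_\ell\to0$. By compactness of $\mathcal L$ and monotonicity of $D_\chi(iy)$, this forces $r_\ell\to\infty$. Now \eqref{eq:Dasymp} gives
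\begin{equation}\label{eq:blowdown}
D_\phi(z)=\lim_{\ell\to\infty}t_\ell^{-1}D_\nu(r_\ell z).
\end{equation}
The convergence is locally uniform by \eqref{eq:Harnack}. The same formula holds for $\tilde\phi$, with constants $\tilde t_\ell,\tilde r_\ell$, and $C^{-1}\le t_\ell/\tilde t_\ell\le C$.

If $\tilde r_\ell\ge yr_\ell$ infinitely often, then $D_{\tilde\phi}(i)\le CD_\phi(iy)$, which is false for large $y$. By symmetry, $\tilde r_\ell/r_\ell$ stays in a compact subset of $(0,\infty)$. Passing to a subsequence, we obtain $D_{\tilde\phi}(z)=\beta D_\phi(cz)$ for some $\beta,c>0$. By \eqref{eq:blowdown} and two applications of \eqref{eq:Dasymp},
\[
\frac{D_{\tilde\phi}(z)}{D_\phi(z)}
=\lim_\ell\frac{\beta D_\nu(r_\ell cz)}{D_\nu(r_\ell z)}
=\lim_\ell\frac{\beta D_\phi(r_\ell cz)}{D_\phi(r_\ell z)}
=\lim_\ell\frac{D_{\tilde\phi}(r_\ell z)}{D_\phi(r_\ell z)}=1.\qedhere
\]
\end{proof}

\section{Limits with power tails}\label{sec:tails}

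We change coordinates so that the vector field $-\phi$ becomes almost constant, as in the Koenigs linearization of a flow. Near infinity, $\Lambda$ is then a small perturbation of an average of translations on a sector. We begin with that linear operator.

\subsection{Averages of translations}

A \emph{sector} will mean an open convex cone $\Sigma\subseteq\C$ of opening less than $\pi$ that contains $(0,\infty)$. Its dual cone is $\Sigma^*=\{s:\re(sw)\ge0\text{ for all }w\in\Sigma\}$. Note that $\re s\ge c|s|$ on $\Sigma^*$ for some $c>0$. If $\lambda(\{0\})>0$, then $L(s)\to\lambda(\{0\})$ as $s\to\infty$ in $\Sigma^*$, so $L$ has finitely many zeros there.

\begin{lemma}\label{lem:linear}
Let $\lambda$ be a probability measure on $[0,1]$ with $\lambda(\{0\})>0$ and Laplace transform $L$. On $H^\infty(\Sigma)$, define $(Au)(w)=\int u(w+t)\,d\lambda(t)$.
\begin{enumerate}[(1)]
\item If $L$ has no zero in $\Sigma^*$, then $A$ is invertible.
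\item If $L$ has a zero in $\Sigma^*$ and none on $\partial\Sigma^*$, then $A$ is surjective and not injective.
\end{enumerate}
\end{lemma}

\begin{proof}
We follow Gelfand's proof of Wiener's lemma. The translations $U_\zeta u=u(\cdot+\zeta)$, $\zeta\in\Sigma$, form a semigroup of contractions. By Cauchy's estimates, $U_\zeta$ is holomorphic in $\zeta$ in operator norm. Let $\mathcal A$ be the unital commutative Banach algebra that they generate.

For a character $\chi$ of $\mathcal A$, the function $\zeta\mapsto\chi(U_\zeta)$ is holomorphic, multiplicative, and bounded by $1$. So it is either zero or $e^{-s\zeta}$ for some $s\in\Sigma^*$. For a finite complex measure $\sigma$ on $[0,\infty)$ with Laplace transform $L_\sigma$, put
\[
U(\sigma)=\sigma(\{0\})I+\int_{(0,\infty)}U_t\,d\sigma(t)\in\mathcal A.
\]
Then $U(\sigma*\sigma')=U(\sigma)U(\sigma')$, and $\chi(U(\sigma))$ equals either $\sigma(\{0\})$ or $L_\sigma(s)$ with $s\in\Sigma^*$. Thus $U(\sigma)$ is invertible if $\sigma(\{0\})\ne0$ and $L_\sigma$ has no zero in $\Sigma^*$. This proves (1).

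For (2), we remove the zeros one at a time. Suppose that $\sigma$ is supported on $[0,1]$ and $L_\sigma(s_1)=0$, with $s_1$ interior to $\Sigma^*$. The function $m(t)=\int_{[0,t]}e^{s_1(t-t')}d\sigma(t')$ vanishes for $t\ge1$. So $\sigma_1=\sigma+(1+s_1)m(t)\,dt$ is supported on $[0,1]$, has the same atom at $0$, and satisfies
\[
L_{\sigma_1}(s)=\frac{s+1}{s-s_1}L_\sigma(s).
\]
Hence $U(\sigma)=QU(\sigma_1)$, where $Q=I-(1+s_1)\int_0^\infty e^{-t}U_t\,dt$.

We claim that $Q$ is surjective. Given $g\in H^\infty(\Sigma)$, let $v(w)=-\int_0^we^{-s_1(w-w')}g(w')\,dw'$, integrating along the segment. This function is bounded because $\re(s_1\zeta)\ge c|\zeta|$ on $\Sigma$ for some $c>0$. The bounded function $u=v-v'=g+(1+s_1)v$ satisfies $\int_0^\infty e^{-t}U_tu\,dt=v$, so $Qu=g$.

After finitely many steps, $A$ is a product of surjective operators and an invertible one. Finally, if $s_1\in\Sigma^*$ is a zero of $L$, then $e^{-s_1w}$ is bounded on $\Sigma$ and lies in the kernel of $A$.
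\end{proof}

\subsection{The convolution in sector coordinates}

Fix $\alpha$ and $\vartheta$, and put
\[
h(w)=e^{i\vartheta}w^{1/\alpha},\qquad S=\{w:-\alpha\vartheta<\arg w<\alpha(\pi-\vartheta)\}.
\]
Then $h$ maps the sector $S$ conformally onto $\HH$, and $S^*=C_{\alpha,\vartheta}$. For $w\in S$ and $z=h(w)$,
\begin{equation}\label{eq:hprime}
h'(w)=\alpha^{-1}e^{i\alpha\vartheta}z^{1-\alpha},\qquad\alpha\vartheta<\arg h'(w)<\pi-\alpha(\pi-\vartheta).
\end{equation}
Fix another sector $\Sigma$. For $R>0$, let $X_R=H^\infty(\Sigma+R)$, with norm $\norm\cdot_R$.

\begin{definition}
A function $u\in X_R$ \emph{represents} $\phi\in\cK$ with \emph{offset} $\ell\ge0$ if
\[
\phi(h(w)-i\ell)=-h'(w)(1+u(w))\quad\text{for all large real }w.
\]
\end{definition}

By the identity theorem, $u$ and $\phi$ determine each other for a given offset. The equation then holds on any connected neighborhood of the large reals where both sides are holomorphic.

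For $0<\tau\le1$, write $\Lambda^\tau(\phi)=\tau^{-1}\Lambda(\tau\phi)$. The map $\Lambda_G^\tau$ is computed from \eqref{eq:fixed} with $\tau W$ in place of $W$. Also put $(A_G^\tau u)(w)=\int u(w+\tau d_v)$, the average being over $v\in V$.

\begin{lemma}\label{lem:sector}
There are constants $C,\epsilon_0>0$, depending only on $\alpha$ and $\Sigma$, with the following property. Let $\epsilon\le\epsilon_0$ and $R\ge1/\epsilon$. For every finite digraph $G$ and $\tau\in(0,1]$, there is a map $\Phi=\Phi_G^\tau$ from the closed $\epsilon$-ball of $X_R$ into $X_R$, compatible with restriction to larger $R$, such that:
\begin{enumerate}[(1)]
\item If $u$ represents $\phi$, then $\Phi(u)$ represents $\Lambda_G^\tau(\phi)$ with the same offset.
\item $\norm{\Phi(0)}_R\le C/R$ and $\norm{\Phi(u)-\Phi(\tilde u)-A_G^\tau(u-\tilde u)}_R\le C\epsilon\norm{u-\tilde u}_R$.
\item $\norm{\Phi(u)-u}_{R+\eta}\le C\tau(1/R+1/\eta)$ for all $\eta>0$.
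\end{enumerate}
\end{lemma}

\begin{proof}
The constant $C$ may change from line to line. Let $\gamma=\dist(1,\partial\Sigma)\le1$, and fix $w\in\Sigma+R$, so that $|w|\ge\gamma R$. For $|\zeta|\le2$, put
\[
g(\zeta)=(1+\zeta/w)^{1/\alpha-1},\qquad e(\zeta)=\int_0^\zeta(g-1).
\]
Then $h'(w+\zeta)=h'(w)g(\zeta)$ and $h(w+\zeta)=h(w)+h'(w)(\zeta+e(\zeta))$. For small $\epsilon_0$, we have $|g'|\le C/R$, $|g(\zeta)-1|\le C|\zeta|/R$, and $|e(\zeta)|\le C|\zeta|^2/R$.

Put $\delta_v=\tau d_v$. Consider the set $Z$ of $\zeta\in\C^V$ with $|\zeta_v-\delta_v|\le\gamma\delta_v/2$ for all $v$, with the metric
\[
|\zeta-\tilde\zeta|_*=\max_{\delta_v>0}|\zeta_v-\tilde\zeta_v|/\delta_v.
\]
The disc of radius $\gamma\delta_v$ about $w+\delta_v$ lies in $\Sigma+R$. So Cauchy's estimate gives, for any $u\in X_R$ and $\zeta,\tilde\zeta\in Z$,
\begin{equation}\label{eq:Cauchy}
|u(w+\zeta_v)-u(w+\tilde\zeta_v)|\le2\gamma^{-1}\norm u_R\,|\zeta-\tilde\zeta|_*.
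\end{equation}
For $\norm u_R\le\epsilon$, define $F_v(u,\zeta)=g(\zeta_v)(1+u(w+\zeta_v))$. Then $|F_v-1|\le C\epsilon$, and $F_v$ is $C\epsilon$-Lipschitz on $Z$. Consider the equation
\begin{equation}\label{eq:zeta}
\zeta_v=\tau(WF(u,\zeta))_v-e(\zeta_v).
\end{equation}
We have $\tau W1=\delta$ and $|\tau(Wf)_v|\le\delta_v\norm f_\infty$. Hence the right side maps $Z$ into $\{|\zeta-\delta|_*\le C\epsilon\}$ and is $C\epsilon$-Lipschitz. For small $\epsilon_0$, it has a unique fixed point $\zeta\in Z$. This is holomorphic in $w$, being a uniform limit of holomorphic iterates. If $\tilde\zeta$ is the fixed point for $\tilde u$, then $|\zeta-\tilde\zeta|_*\le C\norm{u-\tilde u}_R$. Define
\[
\Phi(u)(w)=\int F(u,\zeta)-1.
\]

(1) Let $w$ be real and large, and put $z=h(w)-i\ell$ and $k_v=-h'(w)F_v(u,\zeta)$. Since $u$ represents $\phi$, we have $k_v=\phi(h(w+\zeta_v)-i\ell)$. By \eqref{eq:zeta}, $h(w+\zeta_v)-i\ell=z-\tau(Wk)_v$. Lemma \ref{lem:unique} now gives $\Lambda_G^\tau(\phi)(z)=\int k=-h'(w)(1+\Phi(u)(w))$.

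(2) The first bound follows from $|g-1|\le C/R$. For the second, write
\[
F_v(u,\zeta)-F_v(\tilde u,\tilde\zeta)=g(\zeta_v)\,(u-\tilde u)(w+\zeta_v)+\bigl[F_v(\tilde u,\zeta)-F_v(\tilde u,\tilde\zeta)\bigr].
\]
The bracket is at most $C\epsilon\norm{u-\tilde u}_R$. By \eqref{eq:Cauchy} and $|\zeta-\delta|_*\le C\epsilon$, the first term is within $C\epsilon\norm{u-\tilde u}_R$ of $(u-\tilde u)(w+\delta_v)$. Now average over $v$.

(3) If $w\in\Sigma+R+\eta$, then the segment from $w$ to $w+\zeta_v$ has length at most $2\tau$ and lies in $\Sigma+R+\eta$, where $|u'|\le\epsilon/(\gamma\eta)$. Hence $|F_v-1-u(w)|\le C\tau(1/R+1/\eta)$.
\end{proof}

We also use the following form of the theorem of Graves \cite{Gra}.

\begin{lemma}\label{lem:Graves}
Let $A$ be a bounded operator on a Banach space such that every $g$ has a preimage of norm at most $M\norm g$. Let $\Phi$ be defined on the closed $\epsilon$-ball, with $\Phi-A$ Lipschitz with constant $1/(2M)$. If $\norm{u_0}+2M\norm{g-\Phi(u_0)}\le\epsilon$, then $\Phi(u)=g$ for some $u$ with $\norm{u-u_0}\le2M\norm{g-\Phi(u_0)}$.
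\end{lemma}

\begin{proof}
Choose $u_{j+1}-u_j$ to be such a preimage of $g-\Phi(u_j)$. Then $\norm{g-\Phi(u_j)}$ is at least halved at each step, and $u_j$ converges to a solution.
\end{proof}

\subsection{Digraphs with many sinks}\label{subsec:sinks}

\begin{proof}[Proof of the first two assertions of Theorem \ref{thm:tails} in case (a)]
Suppose that $u$ lies in the $\epsilon$-ball of $X_R$ and represents some $\phi\in\cK$. The functions $\Phi_{G_n}^1(u)$ are uniformly bounded, and they converge at large real $w$ by Lemma \ref{lem:sector} (1) and Theorem \ref{thm:limit}. By Vitali's theorem, they converge pointwise to a function $\Phi(u)\in X_R$ that represents $\Lambda(\phi)$.

Also $A_{G_n}^1u\to Au$ pointwise, where $A$ is the operator of Lemma \ref{lem:linear}, transported to $X_R$ by translation. So Lemma \ref{lem:sector} (2) holds for $\Phi$ and $A$, for all $u,\tilde u$ in the ball that represent elements of $\cK$.

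\emph{No zero in $C_{\alpha,\vartheta}$.} Choose a sector $\Sigma$ with $\overline\Sigma\setminus\{0\}\subseteq S$, so close to $S$ that $L$ has no zero in $\Sigma^*$. Then $A$ is invertible, and $\norm{A^{-1}}$ does not depend on $R$. Fix $\epsilon\le\epsilon_0$ with $C\epsilon\norm{A^{-1}}<1$.

Suppose that $\Lambda(\phi)=\Lambda(\tilde\phi)=K_\nu$ with $\nu\in\cP_{\alpha,\vartheta}$. By \eqref{eq:fixed}, $\Lambda$ commutes with the dilations $\phi\mapsto\phi(a\,\cdot)/a$. So we may assume that the constant $c$ in the definition of $\cP_{\alpha,\vartheta}$ is $1/\alpha$. By Lemma \ref{lem:reverse}, $\phi/K_\nu$ and $\tilde\phi/K_\nu$ tend to $1$ non-tangentially. By \eqref{eq:hprime}, the functions
\[
u=-(\phi\circ h)/h'-1,\qquad\tilde u=-(\tilde\phi\circ h)/h'-1
\]
therefore tend to $0$ at infinity in $\Sigma$. For large $R$ they lie in the $\epsilon$-ball of $X_R$, and $\Phi(u)=\Phi(\tilde u)$. Thus $\norm{A(u-\tilde u)}_R\le C\epsilon\norm{u-\tilde u}_R$, which forces $u=\tilde u$. Hence $\phi=\tilde\phi$, and the converse holds at $\nu$ by Corollary \ref{cor:fibre}.

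\emph{A zero in the interior of $C_{\alpha,\vartheta}$.} Choose a sector $\Sigma\supseteq\overline S\setminus\{0\}$ such that $L$ has a zero in $\Sigma^*$ and none on $\partial\Sigma^*$. By Lemma \ref{lem:linear} and the open mapping theorem, $A$ has a nonzero kernel and satisfies the hypothesis of Lemma \ref{lem:Graves} with some $M$ independent of $R$. Choose $\epsilon\le\epsilon_0$, and then $R\ge1/\epsilon$, such that
\begin{equation}\label{eq:choices}
\epsilon<\min\{\sin(\alpha\vartheta),\sin(\alpha(\pi-\vartheta))\},\qquad C\epsilon\le\frac1{16M},\qquad\frac CR\le\frac\epsilon{64M}.
\end{equation}
The set $S\setminus(\Sigma+4R)$ is bounded, so we can choose $\ell$ with $h^{-1}(\HH+i\ell)\subseteq\Sigma+4R$, where $h^{-1}$ takes values in $S$. For $\norm u_{4R}\le\epsilon$, define
\[
\phi_u(z)=-h'(w)(1+u(w)),\qquad w=h^{-1}(z+i\ell).
\]
By \eqref{eq:hprime} and \eqref{eq:choices}, $\im\phi_u<0$ and $\phi_u(iy)=O(y^{1-\alpha})$. So $\phi_u\in\cK$, and $u$ represents it with offset $\ell$. In particular, $\Phi$ is defined on the whole $\epsilon$-ball of $X_R$. Moreover,
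\[
\phi_0(z)=-\alpha^{-1}e^{i\alpha\vartheta}(z+i\ell)^{1-\alpha}
\]
is the $K$-transform of a measure $\nu\in\cP_{\alpha,\vartheta}$.

Take $u_*\in\ker A$ with $\norm{u_*}_R=\epsilon/4$. By Lemma \ref{lem:sector} (2) and \eqref{eq:choices}, both $\Phi(0)$ and $\Phi(u_*)$ have norm at most $\epsilon/(32M)$. Lemma \ref{lem:Graves} gives $u_1$ and $\tilde u_1$, within $\epsilon/16$ of $0$ and $u_*$ respectively, with $\Phi(u_1)=\Phi(\tilde u_1)=0$. Thus
\begin{equation}\label{eq:two}
u_1\ne\tilde u_1,\qquad\norm{u_1}_R,\norm{\tilde u_1}_R\le\epsilon/2,\qquad\Lambda(\phi_{u_1})=\Lambda(\phi_{\tilde u_1})=\phi_0.
\end{equation}
By Corollary \ref{cor:fibre}, the converse fails at $\nu$.
\end{proof}

\subsection{Iterated composition of digraphs}

In case (b), $\lambda$ need not have an atom, so we treat one level of the composition at a time.

\begin{proof}[Proof of the first two assertions of Theorem \ref{thm:tails} in case (b)]
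Let $q=|V|$ and $\tau_j=q^{-j}$, and put $L_G(s)=q^{-1}\sum_ve^{-s\deg v/q}$. The normalized out-degree of $(v_1,\dots,v_n)$ in $G^{\circ n}$ is $\sum_iq^{-i}\deg v_i$. Hence
\begin{equation}\label{eq:product}
L(s)=\prod_{j\ge0}L_G(\tau_js).
\end{equation}
The zeros of $L$ and of $L_G$ therefore lie on the same rays from the origin. Since $G$ has a sink, the constant sequence $G$ satisfies (a), with Laplace transform $L_G$.

In the system \eqref{eq:fixed} for $G^{\circ(n+1)}$, group the vertices by their first coordinate. Lemma \ref{lem:unique} gives $\Lambda^\tau_{G^{\circ(n+1)}}=\Lambda_G^\tau\circ\Lambda_{G^{\circ n}}^{\tau/q}$, an instance of the operad relation of \cite{JL,DJW}. By induction and Theorem \ref{thm:limit},
\begin{equation}\label{eq:levels}
\Lambda_{G^{\circ n}}^\tau=\Lambda_G^{\tau\tau_0}\circ\dots\circ\Lambda_G^{\tau\tau_{n-1}},\qquad\Lambda^\tau=\Lambda_G^\tau\circ\Lambda^{\tau/q}.
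\end{equation}

\emph{No zero in $C_{\alpha,\vartheta}$.} The class $\cP_{\alpha,\vartheta}$ is invariant under Boolean powers. By case (a) and Lemma \ref{lem:reverse}, each element of the class has at most one preimage under $\Lambda_G^\tau$, and this preimage is again in the class. So if $\Lambda(\phi)=\Lambda(\tilde\phi)$ is in the class, \eqref{eq:levels} gives $\Lambda^{\tau_j}(\phi)=\Lambda^{\tau_j}(\tilde\phi)$ for all $j$. By \eqref{eq:series}, $\Lambda^\tau(\phi)\to\phi$ as $\tau\to0$. Hence $\phi=\tilde\phi$.

\emph{A zero in the interior of $C_{\alpha,\vartheta}$.} Apply the construction of \S\ref{subsec:sinks} to the constant sequence $G$. It provides $\Sigma,M,\epsilon,R,\ell$ and functions $u_1,\tilde u_1$ satisfying \eqref{eq:two} for $\Lambda_G$. For any $R'$ and $\tau$, the substitution $w\mapsto R'+\tau w$ identifies $A_G^\tau$ on $X_{R'}$ isometrically with $A_G^1$ on $H^\infty(\Sigma)$. So the same constant $M$ works for all these operators.

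Put $R_1=R$ and $R_{j+1}=R_j+R\sqrt{\tau_j}$. Since $\sum_{j\ge1}\sqrt{\tau_j}<3$, we have $R_j\le4R$. We construct $u_j\in X_{R_j}$ inductively, such that
\begin{equation}\label{eq:induction}
\Phi_G^{\tau_j}(u_{j+1})=u_j\text{ on }\Sigma+R_{j+1},\qquad\norm{u_{j+1}-u_j}_{R_{j+1}}\le\frac{4MC\sqrt{\tau_j}}R.
\end{equation}
Given $u_j$, Lemma \ref{lem:sector} (3) yields $\norm{u_j-\Phi_G^{\tau_j}(u_j)}_{R_{j+1}}\le2C\sqrt{\tau_j}/R$. Apply Lemma \ref{lem:Graves} in $X_{R_{j+1}}$, with $u_j$ as both the starting point and the target. Its hypotheses hold at every step, because $\norm{u_1}_R\le\epsilon/2$ and the increments sum to at most $12MC/R<\epsilon/2$ by \eqref{eq:choices}.

Thus $u_j$ converges in $X_{4R}$ to some $u$ of norm at most $\epsilon$, and $\phi_{u_j}\to\phi_u$. By \eqref{eq:two}, \eqref{eq:levels}, and \eqref{eq:induction},
\[
\Lambda_{G^{\circ j}}(\phi_{u_j})=\phi_0,\qquad\Lambda^{1/q}_{G^{\circ(j-1)}}(\phi_{u_j})=\phi_{u_1}\qquad(j\ge2).
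\]
Theorem \ref{thm:limit} gives $\Lambda(\phi_u)=\phi_0$ and $\Lambda^{1/q}(\phi_u)=\phi_{u_1}$. Starting from $\tilde u_1$ instead, we obtain $\tilde u$ with $\Lambda(\phi_{\tilde u})=\phi_0$ and $\Lambda^{1/q}(\phi_{\tilde u})=\phi_{\tilde u_1}$. Since $\phi_{u_1}\ne\phi_{\tilde u_1}$, we have $\phi_u\ne\phi_{\tilde u}$. So the converse fails at the measure with $K$-transform $\phi_0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:tails}]
Fix $\alpha$. Each $C_{\alpha,\vartheta}\setminus\{0\}$ lies in the open right half-plane, and $L(0)=1$. As $\vartheta$ ranges over $(0,\pi)$, the interiors of these cones cover the open right half-plane. This proves the equivalence. The reformulation in case (b) follows from \eqref{eq:product} with $x=e^{-s/q}$, since the polynomial does not vanish at $x=0$.
\end{proof}

\section{Examples and applications}\label{sec:examples}

\begin{proof}[Proof of Corollary \ref{cor:DJW}]
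The digraph has a sink, and $\sum_vx^{\deg v}=1+2x$ vanishes at $x=-1/2$. So Theorem \ref{thm:tails} (b) applies. The convolution $\boxplus_{G^{\circ n}}$ is the convolution for the $n$-fold composition of the tree of walks of $G$ \cite[\S5.5]{JL}. The root of that tree has three children, so this is an instance of the setting of \cite[Theorem 6.1]{DJW}.
\end{proof}

\begin{example}[A critical tail index]
Let $G$ consist of one sink and $r\ge2$ vertices that point only to it, and let $G_n=G^{\circ n}$. The zeros of $L$ closest in direction to the positive axis are positive multiples of $\log r\pm i\pi$. Since $C_{\alpha,\pi/2}=\{|\arg s|\le(1-\alpha)\pi/2\}$, the converse holds throughout $\cP_{\alpha,\pi/2}$ when $\alpha_c<\alpha<1$, and fails somewhere in it when $\alpha<\alpha_c$, where
\[
\alpha_c=\frac2\pi\arctan\frac{\log r}\pi.
\]
For $r=2$, $\alpha_c\approx0.138$. As $r\to\infty$, $\alpha_c\to1$. Thus counterexamples with balanced tails exist for every index $\alpha<1$. By Theorem \ref{thm:converse}, none exists at a centered limit with a finite first moment.
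\end{example}

\begin{example}[Free and Boolean convolution only]
Let $G_n$ be the disjoint union of a complete graph on $2n$ vertices and $n$ isolated vertices. Then
\[
\boxplus_{G_n}(\mu)=\mu^{\boxplus2n}\uplus\mu^{\uplus n},\qquad L(s)=\tfrac13(1+2e^{-2s/3}).
\]
By Theorem \ref{thm:tails} (a), there are measures $\mu_n$ for which $\mu_n^{\boxplus2n}\uplus\mu_n^{\uplus n}$ converges while $\mu_n^{\uplus3n}$ diverges. So the converse also fails for undirected graphs.
\end{example}

\begin{example}[An explicit counterexample with a Cauchy limit]\label{ex:Cauchy}
Let $G_n$ have $n$ sinks and $2n$ further vertices, each pointing to all of the sinks and to nothing else. For $\phi\in\cK$ and $F(z)=z-\phi(z)/3$, the system \eqref{eq:fixed} gives
\[
z-\Lambda_{G_n}(\phi)(z)=2F(F(z))-F(z).
\]
Let $a=\pi+i\log2$, so that $e^{ia}=-1/2$, and let $|c|\le1/20$. By the contraction principle, for each $z\in\HH$ the equation $z=u+ce^{iu}$ has a unique solution $u=u(z)$ with $\im u\ge-1$. It is holomorphic in $z$. Define
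\[
F(z)=u+a-\tfrac c2e^{iu},\qquad\phi_c(z)=3(z-F(z))=-3a+\tfrac92ce^{iu}.
\]
Then $\phi_c$ is bounded and has negative imaginary part, so $\phi_c\in\cK$. By uniqueness, $u(F(z))=u(z)+a$. Hence $F(F(z))=u+2a+\frac c4e^{iu}$, and
\[
2F(F(z))-F(z)=z+3a.
\]
The functions $\phi_c$ are distinct, since $e^{-iz}(\phi_c(z)+3a)\to\frac92c$ as $\im z\to\infty$. Yet all of them are mapped to the constant $-3a$, which is the $K$-transform of a Cauchy distribution $\nu$. So the converse fails at $\nu$. After a dilation, $|K_\nu|$ can be any positive constant.
\end{example}

\begin{thebibliography}{99}

\bibitem{Akh} N.~I. Akhiezer, \emph{The classical moment problem and some related questions in analysis}, Oliver \& Boyd, Edinburgh, 1965.

\bibitem{AW} M.~Anshelevich and J.~D. Williams, \emph{Limit theorems for monotonic convolution and the Chernoff product formula}, Int. Math. Res. Not. IMRN (2014), 2990--3021.

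\bibitem{BP} H.~Bercovici and V.~Pata, \emph{Stable laws and domains of attraction in free probability theory}, with an appendix by P.~Biane, Ann. of Math. (2) \textbf{149} (1999), 1023--1060.

\bibitem{BV} H.~Bercovici and D.~Voiculescu, \emph{Free convolution of measures with unbounded support}, Indiana Univ. Math. J. \textbf{42} (1993), 733--773.

\bibitem{BEH} Y.~Bruned, K.~Ebrahimi-Fard, and Y.~Hou, \emph{Multi-indice B-series}, arXiv:2402.13971.

\bibitem{BuP} J.~C. Butcher and H.~Podhaisky, \emph{Isomeric trees and the order of Runge--Kutta methods}, arXiv:2112.01608.

\bibitem{DJW} E.~Davis, D.~Jekel, and Z.~Wang, \emph{Tree convolution for probability distributions with unbounded support}, ALEA Lat. Am. J. Probab. Math. Stat. \textbf{18} (2021); arXiv:2102.01214.

\bibitem{GJ} N.~Gilliers and D.~Jekel, \emph{Bigraph independence: a mixture of the five natural independences}, arXiv:2601.15215.

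\bibitem{Gra} L.~M. Graves, \emph{Some mapping theorems}, Duke Math. J. \textbf{17} (1950), 111--114.

\bibitem{JL} D.~Jekel and W.~Liu, \emph{An operad of non-commutative independences defined by trees}, Dissertationes Math. \textbf{553} (2020); arXiv:1901.09158.

\bibitem{JOW} D.~Jekel, L.~Oussi, and J.~Wysocza\'nski, \emph{General limit theorems for mixtures of free, monotone, and Boolean independence}, arXiv:2407.02276.

\bibitem{KW} A.~Kula and J.~Wysocza\'nski, \emph{An example of a Boolean-free type central limit theorem}, Probab. Math. Statist. \textbf{33} (2013), 341--352.

\bibitem{LS} L.~Lov\'asz and B.~Szegedy, \emph{Limits of dense graph sequences}, J. Combin. Theory Ser. B \textbf{96} (2006), 933--957.

\bibitem{SH} C.-X. Soong and T.~Hasebe, \emph{Khintchine's limit theorem for monotone convolutions}, arXiv:2611.11968.

\bibitem{Wys} J.~Wysocza\'nski, \emph{bm-independence and bm-central limit theorems associated with symmetric cones}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{13} (2010), 461--488.

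\end{thebibliography}

\end{document}
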